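\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rec}{\lambda_{\rm rec}}

\begin{document}

\title{Sharp homophily thresholds for polarization on directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much homophily a sparse directed network needs for its communities to disagree, without committing to an update rule. Each agent listens to $K$ others, each link is forced into the agent's own community with probability $\lambda$, and everyone applies the same noisy rule to what they hear. If $\lambda$ exceeds the reconstruction threshold of the Potts model on the $K$-ary tree, some fixed rule sustains polarization for an exponentially long time. Below that threshold, polarization disappears in bounded time under every rule and from every initial state, even if the rule is steered adaptively and a small fraction of the agents are bots. The threshold for polarization to grow from a small seed is $K\lambda^2=1$. The two thresholds agree for two communities. For five or more they differ, and polarization shows hysteresis.
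\end{abstract}

\section{Introduction}

People tend to listen to others who resemble them, and this homophily is often blamed for political polarization. Mathematical studies of the claim usually fix a rule, such as averaging or majority, and compute its outcome. The rule, however, is the part of the model that we know least about. It is natural to ask which conclusions follow from the network alone.

Fraiman, Lin and Olvera-Cravioto \cite{FLO} describe the stationary opinions of a noisy averaging model on sparse directed networks. Their polarization comes from selective exposure: different people receive different media. They single out homophilous networks, modeled by a block model, as the next case to understand. If everyone receives the same media, a contracting recursion like theirs has a unique equilibrium, and symmetric communities end up alike. Any lasting division must then come from a nonlinear rule with several equilibria, where the contraction method gives no information.

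This paper treats all such rules at once, for finite opinion sets and for agents who either keep their opinion or form a new one from their neighbors and the media. Let $\rec\le K^{-1/2}$ be the threshold for recovering the root of a $K$-ary tree from distant, noisily copied descendants. There are three regimes.
\begin{itemize}
\item If $\lambda<\rec$, no rule can sustain a difference between communities.
\item If $\rec<\lambda<K^{-1/2}$, some rule sustains a difference for an exponentially long time, but no rule can grow one from a small seed in comparable time.
\item If $\lambda>K^{-1/2}$, a simple averaging rule amplifies arbitrarily small seeds.
\end{itemize}

Local convergence alone cannot give these statements. It describes bounded times from a start that is independent of the links, whereas in the long run the opinions depend on the whole graph. We use a counting argument to show that this dependence does not affect the community averages. In the other direction, a rule that is merely good at guessing communities may be unstable. We stabilize it by letting each agent run an opinion poll on its own neighborhood.

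Section~\ref{sec:model} defines the model, and Section~\ref{sec:long} describes its long-time behavior. Section~\ref{sec:thr} states the thresholds. Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:proofs} contains the proofs.

\section{Model Description}\label{sec:model}

There are $n$ agents. Agent $v$ has a type $\sigma_v$ in a fixed finite set. The set $V_a$ of agents of type $a$ satisfies $|V_a|/n\to\pi_a>0$. Fix $K\ge2$ and a stochastic matrix $M$ on the types. Agent $v$ listens to $u_1(v),\dots,u_K(v)$, where all links are independent and
\[
P(u_j(v)=w)=M(\sigma_v,\sigma_w)/|V_{\sigma_w}|.
\]
The resulting network $G$ is drawn once and then stays fixed. In the \emph{homophily model} the types are $q\ge2$ communities of equal size, so $\pi$ is uniform, and
\[
M(a,b)=M_\lambda(a,b):=\lambda1(a=b)+(1-\lambda)/q,\qquad 0\le\lambda<1.
\]

Opinions lie in a finite set $A$, for instance a grid in $[-1,1]^k$ for $k$ topics. A \emph{rule} $p$ gives a distribution $p_a(\cdot\mid y)$ on $A$ for each type $a$ and each $y\in A^K$. It is \emph{$\varepsilon$-noisy} if $p_a(\cdot\mid y)\ge\varepsilon\zeta_a$ for some distributions $\zeta_a$. This says that with probability $\varepsilon$ an agent adopts a media signal. The rule is \emph{blind} if it does not depend on $a$.

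Fix $\varepsilon>0$ and an inertia $\alpha\in[0,1)$. The opinions $X_v(t)$ evolve as follows.
\begin{enumerate}
\item A \emph{policy} chooses an $\varepsilon$-noisy rule $p_t$, using the network, the types and the whole past.
\item Independently, each agent $v$ keeps its opinion with probability $\alpha$. Otherwise it draws a new one from $p_{t,\sigma_v}(\cdot\mid X_{u_1(v)}(t),\dots,X_{u_K(v)}(t))$.
\item The policy may overwrite at most $\beta n$ opinions. We call these agents \emph{bots}.
\end{enumerate}
A policy is blind if all its rules are. It represents a broadcaster who knows everything but must treat all communities alike. The ordinary Markov chain has a \emph{fixed rule} and no bots.

A \emph{profile} $\mu=(\mu_a)$ is a family of distributions indexed by type. We use the $\ell^1$ norm for distributions and its maximum over types for profiles. Let $\mu_a(t)$ be the empirical distribution of opinions in $V_a$ at time $t$. An \emph{independent start with profile $\nu$} has independent initial opinions $X_v(0)\sim\nu_{\sigma_v}$.

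\section{Long-Time Behavior}\label{sec:long}

Define
\[
F_{p,a}(\nu_1,\dots,\nu_K)=\sum_{y\in A^K}p_a(\cdot\mid y)\prod_{j=1}^K\nu_j(y_j),\qquad
\Phi_p(\mu)_a=\alpha\mu_a+(1-\alpha)F_{p,a}\big((M\mu)_a,\dots,(M\mu)_a\big).
\]
The map $\Phi_p$ is $K$-Lipschitz. It would describe one step of the dynamics if the links were redrawn at every step. Our first result says that it describes the fixed network too.

\begin{theorem}\label{thm:mf}
Fix the network model, $A$, $\varepsilon$ and $\alpha$. There are sets $\mathcal G_n$ with $P(G\in\mathcal G_n)\to1$ such that for each $\delta>0$ there exist $t_0,\beta,c>0$ with the following property. If $n$ is large and $G\in\mathcal G_n$, then for every initial state, every policy with at most $\beta n$ bots and every $t\ge t_0$,
\[
P\big(\|\mu(t+1)-\Phi_{p_t}(\mu(t))\|>\delta\big)\le e^{-cn}.
\]
For an independent start, the bound holds for all $t\ge0$.
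\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item The initial state may be chosen after seeing $G$. No contraction is assumed, so $\Phi_p$ may have several attractors.
\item After decreasing $c$, a union bound gives the estimate simultaneously for all the permitted times up to $e^{cn}$.
\item With a fixed rule the chain has a unique stationary distribution, since all agents may adopt media signals at once. The bound applies to the stationary chain.
\end{enumerate}
\end{remarks}

From now on $G\in\mathcal G_n$. We write \emph{w.o.p.}\ for ``with probability at least $1-e^{-cn}$, for some $c>0$ and all large $n$''.

\section{Polarization Thresholds}\label{sec:thr}

In this section we use the homophily model. Put $\bar\mu=q^{-1}\sum_a\mu_a$ and measure polarization by
\[
\Pol(\mu)=\frac1q\sum_a\|\mu_a-\bar\mu\|.
\]
This vanishes exactly when all communities have the same opinion distribution.

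\subsection{Persistence}

Give the root of the $K$-ary tree the type $a$, and generate the other types downwards using $M_\lambda$. Let $B_j(a)$ be the joint law of the types at depth $j$. \emph{Reconstruction is solvable} at $\lambda$ if the nonincreasing sequence $\Pol(B_j)$ has a positive limit. Let $\rec$ be the infimum of such $\lambda$. Reconstruction is solvable whenever $K\lambda^2>1$ \cite{KS}.

\begin{theorem}\label{thm:persist}\
\begin{enumerate}
\item[(a)] Suppose reconstruction is not solvable, as is the case for $\lambda<\rec$. For all $A,\varepsilon,\alpha$ and $\delta>0$ there are $t_0,\beta,c>0$ such that, for large $n$, every initial state and every blind policy with at most $\beta n$ bots,
\[
P(\Pol(\mu(t))>\delta)\le e^{-cn}\qquad\text{for all }t\ge t_0.
\]
\item[(b)] Suppose $\lambda>\rec$. There are a finite opinion set, a fixed blind noisy rule, an independent start and $\delta,c>0$ such that, with $\alpha=0$, w.o.p.\ $\Pol(\mu(t))\ge\delta$ for all $t\le e^{cn}$.
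\end{enumerate}
\end{theorem}

Part (a) covers a completely divided initial population, as well as the stationary distribution of every fixed blind rule. The rule in (b) shows that (a) cannot be improved. It is not meant as a realistic description of people.

\subsection{Emergence}

For the positive part of the next result we use a saturating version of averaging. Let $R$ be a positive integer and $A_R=\{k/R:k\in\mathbb Z,\ |k|\le R^2\}$. Under the rule $p^{m,g}$, an agent who hears $y$ computes
\[
S=\frac1{g\sqrt K}\sum_{j=1}^K(y_j-m).
\]
It clips $S$ to $[-R,R]$ and rounds it randomly, without bias, to an adjacent point of $A_R$. With probability $\varepsilon$ it adopts the opinion $0$ instead.

The \emph{$\gamma$-seed} is the independent start in which agents of communities $1$ and $2$ hold the opinions $+1$ and $-1$, respectively, with probability $\gamma$. All other opinions are $0$.

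\begin{theorem}\label{thm:emerge}\
\begin{enumerate}
\item[(a)] Suppose $K\lambda^2<1$. For all $A,\varepsilon,\alpha$ and $\delta>0$ there are $\gamma,\beta,c>0$ such that the following holds. From every independent start with $\Pol(\nu)\le\gamma$, and under every blind policy with at most $\beta n$ bots, w.o.p.\ $\Pol(\mu(t))\le\delta$ for all $t\le e^{cn}$.
\item[(b)] Suppose $K\lambda^2>1$ and $\alpha=0$. There are a fixed rule $p^{0,g}$ and $\delta>0$ such that, from every $\gamma$-seed with $0<\gamma\le1/2$, w.o.p.\ the polarization reaches $\delta$ within $O(\log(1/\gamma))$ steps.
\item[(c)] In the setting of (b), let the rule instead follow a public poll: $m$ is the current population mean, and $g$ is the larger of $1$ and the population standard deviation. Fix
\[
0<\tau<\frac{K\lambda^2-1}{(K-1)\lambda^2}.
\]
If $R$ is large and $\varepsilon$ is small, then from every such seed, w.o.p., differences between community means account for at least a fraction $\tau$ of the opinion variance at all times from $O(\log(1/\gamma))$ to $e^{cn}$, for some $c>0$.
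\end{enumerate}
\end{theorem}

\subsection{Hysteresis}

For $q=2$, reconstruction is solvable if and only if $K\lambda^2>1$ \cite{BRZ,EKPS}. For $q\ge5$ and every $K\ge2$, we have $\rec<K^{-1/2}$ \cite[Theorem 1.2]{Sly}. Hence:

\begin{corollary}
With two communities, some blind noisy rule sustains polarization for an exponentially long time if and only if $K\lambda^2>1$. With $q\ge5$ communities there is a nonempty interval $\rec<\lambda<K^{-1/2}$ on which some fixed rule sustains polarization that long, although every blind policy needs exponential time to create it from a sufficiently weakly polarized independent start.
\end{corollary}

\begin{remarks}\
\begin{enumerate}
\item Removing an established division can therefore require a larger reduction in homophily than preventing it would have. For fixed $\lambda>1/K$, reconstruction is solvable once $q$ is large \cite{Mossel}, so the gap can be wide. The preprints \cite{OAI} report that $\rec=K^{-1/2}$ for $q=3,4$.
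\item Theorems \ref{thm:persist}(a) and \ref{thm:emerge}(a) still hold if rules depend on finitely-valued personal attributes, such as an internal opinion, that are independent of the communities and the links. Include the attribute in the type when applying Theorem~\ref{thm:mf}. Averaging over it gives the recursion of a blind rule.
\item We do not cover rules that use an agent's own previous opinion in a way other than keeping it, such as the Hegselmann--Krause rule. We also do not determine which phase the stationary distribution favors when $\lambda>\rec$.
\end{enumerate}
\end{remarks}

\section{Related Literature}\label{sec:lit}

The starting point is the linear model of \cite{FLO}. Nonlinear recursions on directed random graphs are treated in \cite{FLO2}, where the long-time results require a contraction. Andreou and Olvera-Cravioto \cite{AO} analyze the linear model on block models of diverging degree. Replacing a fixed network by one that is redrawn at each step is the annealed approximation of Derrida and Pomeau \cite{DP}.

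Thresholds for particular rules on undirected networks with communities are known. Shimizu and Shiraga \cite{SS} find phase transitions for best-of-two and best-of-three. Cruciani, Natale and Scornavacca \cite{CNS} prove metastability for two-choices dynamics, and Becchetti et al.\ \cite{BCNPT} show that averaging can reveal communities. Our negative results instead hold for all rules in the class, including adaptively chosen ones.

Our three regimes resemble the impossible, hard and easy phases predicted for community detection by Decelle et al.\ \cite{DKMZ}. Theorem~\ref{thm:emerge}(a) is an unconditional exponential lower bound for noisy one-way dynamics, and makes no claim about general algorithms. The estimate on the tree behind it is the robust reconstruction principle of Janson and Mossel \cite{JM}. Recursive reconstruction with finite messages is studied in \cite{EKPS,JKLM}. In that problem the input distribution is given, whereas our rule must keep it from drifting.

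Several tools are borrowed. Lemma~\ref{lem:ent} is a directed form of the entropy inequalities of Bowen \cite{Bowen} and Backhausz and Szegedy \cite{BS}. The local poll uses the identification of a hidden state from three conditionally independent observations, as in \cite{Chang}, and Le Cam's discretization of an estimator \cite{LY}.

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $H$ denotes Shannon entropy, and $C$ denotes constants that may change from line to line.

\subsection{Long-Time Behavior}

\paragraph{Marked trees.}
Identify the $K$-ary tree with the finite words $i$ on $\{1,\dots,K\}$, with root $\emptyset$. Let $v\cdot i$ be the agent reached from $v$ by following the links listed in $i$. If the agents carry marks in a compact metric space, give node $i$ the type and mark of $v\cdot i$. The law of this marked tree for uniform $v$ is the \emph{empirical tree law}.

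Write $\omega^i$ for the subtree at $i$ of a marked tree $\omega$. For a law $Q$ of marked trees, put $Q_b=Q(\cdot\mid\sigma_\emptyset=b)$. Let $Q^*$ be the law of $(\sigma_\emptyset,\omega^1,\dots,\omega^K)$. Let $Q^\circ$ have the same law for $\sigma_\emptyset$, but let the subtrees, given $\sigma_\emptyset=a$, be independent with law $\sum_bM(a,b)Q_b$. Define
\[
D(Q)=\operatorname{KL}(Q^*\,\|\,Q^\circ).
\]
We use two standard properties of relative entropy. First, $D$ is weakly lower semicontinuous. Second, $D$ does not increase when each mark is replaced by a fixed measurable function of the subtree at that node.

\paragraph{Good networks.}
An \emph{$r$-coloring} assigns to each agent $v$ a depth-$r$ tree $c_v$, marked by $A$, whose root type is $\sigma_v$. Its \emph{star law} $\Sigma$ is the empirical law of $(c_v,c_{u_1(v)},\dots,c_{u_K(v)})$. Write $(c_0,\dots,c_K)$ for a sample from $\Sigma$, and $\sigma_0$ for the root type of $c_0$. Define $D(\Sigma)$ as above, with $c_j$ in place of $\omega^j$ and the law of $c_0$ given $\sigma_0=b$ in place of $Q_b$.

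At most $\exp(nH(c_0\mid\sigma_0))$ colorings have a prescribed law of $c_0$. For each of them, the colors heard by the agents are independent. By the method of types \cite[Chapter 2]{CK}, the probability that its star law is $\Sigma$ is at most
\[
\exp\big(-n[I(c_0;c_1,\dots,c_K\mid\sigma_0)+D(\Sigma)]\big).
\]
There are polynomially many star laws. Markov's inequality therefore shows that, for each $r$, with probability tending to one:
\begin{itemize}
\item[(G1)] For every $\Sigma$, at most $\exp\big(\sqrt n+n[H(c_0\mid\sigma_0,c_1,\dots,c_K)-D(\Sigma)]\big)$ $r$-colorings have star law $\Sigma$.
\end{itemize}
Call $\{v\cdot i:|i|\le r\}$ the $r$-neighborhood of $v$, and let $N_r(w)$ count the agents whose $r$-neighborhood contains $w$. Each link hits a given agent with probability $O(1/n)$. Routine first and second moment estimates give constants $C_r$ such that, with probability tending to one:
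\begin{itemize}
\item[(G2)] For all but $\sqrt n$ agents $v$, the agents $v\cdot i$ with $|i|\le r$ are distinct. Moreover, $\sum_wN_r(w)^2\le C_rn$.
\end{itemize}
Let $\mathcal G_n$ consist of the networks satisfying (G1) and (G2) for all $r\le r_n$, where $r_n\to\infty$ slowly enough that $P(G\in\mathcal G_n)\to1$.

\begin{lemma}\label{lem:ent}
Along a sequence of networks in $\mathcal G_n$ with $n\to\infty$, let $\xi$ be a random element of $A^n$. Suppose its empirical tree law converges in probability to a deterministic $Q$, and $\liminf H(\xi)/n\ge h$. Then
\[
D(Q)\le H_Q(\xi_\emptyset\mid\sigma_\emptyset,\omega^1,\dots,\omega^K)-h.
\]
In particular, $D(Q)\le\log|A|$.
\end{lemma}

\begin{proof}
Color each agent by its marked tree truncated at depth $r$. This coloring determines $\xi$, and its star law converges in probability to a limit $\Sigma_r$. The exponent in (G1) is upper semicontinuous in the star law. Hence, for every $\eta>0$, with probability tending to one $\xi$ lies in a deterministic set of size at most
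\[
\exp\big(n[H_{\Sigma_r}(c_0\mid\sigma_0,c_1,\dots,c_K)-D(\Sigma_r)+\eta]\big).
\]
The color $c_0$ is determined by $\xi_\emptyset,\sigma_0,c_1,\dots,c_K$, and it determines $\xi_\emptyset$. Thus
\[
h\le H_Q(\xi_\emptyset\mid\sigma_0,c_1,\dots,c_K)-D(\Sigma_r).
\]
Let $r\to\infty$. Both terms converge to their untruncated versions.
\end{proof}

\begin{lemma}\label{lem:smooth}
Consider a finite tree in which each internal node has $K$ children and each leaf has depth at least $d$. Place independent random distributions on $A$ at the leaves. At each internal node apply a map $F_{p,a}$ with $p$ $\varepsilon$-noisy. The resulting distribution $m$ at the root satisfies
\[
E\|m-Em\|\le\sqrt{|A|}\,(1-\varepsilon)^{d/2}.
\]
\end{lemma}

\begin{proof}
Call a random distribution $m$ \emph{$\gamma$-smooth} if $\Var(m(f))\le\gamma\Var_{Em}(f)$ for all functions $f$. Every $m$ is $1$-smooth. A product of independent $\gamma$-smooth distributions is $\gamma$-smooth, by the tensorization of maximal correlation \cite{Wits}. If $p=\varepsilon\zeta+(1-\varepsilon)p'$, then for every input law $\nu$,
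\[
\Var_\nu(pf)\le(1-\varepsilon)^2\Var_{\nu p'}(f)\le(1-\varepsilon)\Var_{\nu p}(f).
\]
By induction the root is $(1-\varepsilon)^d$-smooth. Therefore $\sum_z\Var(m(z))\le(1-\varepsilon)^d$, and Cauchy--Schwarz gives the claim.
\end{proof}

\paragraph{The marginal recursion.}
For a given sequence of rules, consider the deterministic recursion
\begin{equation}\label{eq:m}
m_v(t+1)=\alpha m_v(t)+(1-\alpha)F_{p_t,\sigma_v}\big(m_{u_1(v)}(t),\dots,m_{u_K(v)}(t)\big),
\end{equation}
and its analogue on the tree. Let $\bar m_a(t)$ be the average of $m_v(t)$ over $V_a$.

We will \emph{unroll} this recursion. Each node looks back a geometric time to its last update, and evaluates its children just before that update. If the recursion starts at time $s$, a node that finds no update is a leaf and carries its value at time $s$. By multilinearity, $m_\emptyset(t)$ is the average, over independent look-back times, of outputs of trees as in Lemma~\ref{lem:smooth}. For fixed $d$, the probability of a leaf at depth less than $d$ tends to zero as $t-s\to\infty$. If the recursion holds on an infinite past, we may instead stop every branch at depth $d$.

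\begin{prop}\label{prop:det}
For each $\delta>0$ there is $t_0$ such that the following holds for large $n$, every $G\in\mathcal G_n$, every $x\in A^n$ and all $\varepsilon$-noisy rules $p_{-t_0},\dots,p_0$. If \eqref{eq:m} starts from the point masses $m_v(-t_0)=\delta_{x_v}$, then
\[
\|\bar m(1)-\Phi_{p_0}(\bar m(0))\|\le\delta.
\]
\end{prop}

\begin{proof}
Suppose that for every $t_0$ the bound fails for arbitrarily large $n$. Mark $v$ by its path $(m_v(t))_{t\le0}$, extended as a constant before time $-t_0$.

\emph{Step 1: a limit with finite $D$.}
For fixed $t_0$, pass to a subsequence along which the rules and the empirical tree law of $x$ converge. The limit has $D\le\log|A|$ by Lemma~\ref{lem:ent}. Each path is a continuous function of the rules and the $x$-marked subtree, so the limiting law of the path-marked tree obeys the same bound.

Now let $t_0\to\infty$ along a subsequence and diagonalize. We obtain counterexamples with $n,t_0\to\infty$ whose rules converge and whose path-marked tree laws converge to some $Q$ with $D(Q)\le\log|A|$. Under $Q$, the recursion \eqref{eq:m} holds with the limiting rules at all nodes and all $t<0$.

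It suffices to prove $D(Q)=0$. In that case the vectors $m_1(0),\dots,m_K(0)$ at the children of the root are conditionally independent given $\sigma_\emptyset=a$, each with mean $(M\lim\bar m(0))_a$. Multilinearity then gives $\bar m(1)-\Phi_{p_0}(\bar m(0))\to0$, a contradiction.

\emph{Step 2: one finite observation predicts the root at all times.}
Fix $\eta>0$, and choose $d\ge1$ with $\sqrt{|A|}(1-\varepsilon)^{d/2}\le\eta$. Let $P_d$ be the joint law under $Q$ of the types up to depth $d$ and the subtrees at depth $d$. Let $P_d^\circ$ be the law under which these types are generated downwards by $M$ and, given the types, the subtrees are independent with laws $Q_{\sigma_i}$. Since $D(Q)<\infty$, we have $Q^*\ll Q^\circ$. Induction on $d$ gives $P_d\ll P_d^\circ$.

Take a finite partition of the space of marked trees that depends on finitely many coordinates and has $Q$-null cell boundaries. Let $Z$ record the types up to depth $d$ and the cells of the subtrees at depth $d$. By martingale convergence, we can choose the partition so that $dP_d/dP_d^\circ$ is within $\eta$, in $L^1(P_d^\circ)$, of its conditional expectation given $Z$.

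Under the law whose density is that conditional expectation, the subtrees are independent given $Z$. Unroll $m_\emptyset(s)$ for $d$ generations and apply Lemma~\ref{lem:smooth} conditionally on $Z$. Changing back to $P_d$ costs at most $2\eta$. Thus for every $s\le0$ there is a distribution-valued function $g_s$ with
\begin{equation}\label{eq:predict}
E_Q\|m_\emptyset(s)-g_s(Z)\|\le3\eta.
\end{equation}
The observation $Z$ does not depend on $s$.

\emph{Step 3: resampling in the distant past.}
Fix $s<0$. On each finite network draw independent opinions $\xi_v\sim m_v(s)$. Then $H(\xi)/n\to E_QH(m_\emptyset(s))$. By (G2), the empirical tree law of $\xi$ converges in probability to the law $Q^s$ obtained by drawing a tree from $Q$ and then independent marks $\xi_i\sim m_i(s)$.

On this tree, restart the recursion at time $s$ from the point masses $\delta_{\xi_i}$. Call the result $\tilde m$, extended as a constant before time $s$. Given $m$ and the types, $\tilde m_i(t)$ has mean $m_i(t)$ for $t\ge s$. Unrolling and Lemma~\ref{lem:smooth} show that
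\begin{equation}\label{eq:forget}
\tilde m_i(t)-m_i(t)\longrightarrow0\quad\text{in probability as }s\to-\infty,
\end{equation}
for each fixed $i$ and $t$.

Let $\tilde Z$ be the observation $Z$ computed from $\tilde m$. It depends only on the root type and the $\xi$-marked subtrees of the children. By \eqref{eq:forget} and the choice of cell boundaries, $P(\tilde Z\ne Z)\to0$. Also $\xi_\emptyset$ has conditional law $E[m_\emptyset(s)\mid\tilde Z]$ given $\tilde Z$. Lemma~\ref{lem:ent} therefore gives
\[
D(Q^s)\le EH\big(E[m_\emptyset(s)\mid\tilde Z]\big)-EH(m_\emptyset(s)).
\]
By \eqref{eq:predict}, the two distributions on the right are at expected distance at most $6\eta+o(1)$. Entropy is uniformly continuous on the simplex and $\eta$ is arbitrary, so $D(Q^s)\to0$ as $s\to-\infty$.

The law of the $\tilde m$-marked tree has $D$ at most $D(Q^s)$, and by \eqref{eq:forget} it converges weakly to $Q$. Lower semicontinuity gives $D(Q)=0$.
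\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Take $t_0$ from Proposition~\ref{prop:det} for the error $\delta/2$, and put $r=t_0+1$. Condition on the history up to time $t-t_0$. Generate the next $r$ steps from independent uniform variables $U_{v,s}$, by dividing $[0,1]$ into consecutive intervals for the possible outcomes of an update.

First fix the sequence of rules and omit the bots. If the $r$-neighborhood of $v$ is a tree, its opinions at these times have the marginal laws given by \eqref{eq:m}. Changing the variables of agent $w$ affects at most $N_r(w)$ agents. By (G2) and the bounded differences inequality, w.o.p.\ the profiles are within any prescribed distance of the averages $\bar m$.

This holds simultaneously for the finitely many sequences of rules from an $\eta$-net of the $\varepsilon$-noisy rules. For each such sequence, call $w$ \emph{exposed} if some $U_{w,s}$ lies within $C\eta$ of an endpoint of one of the intervals that the sequence uses. W.o.p.\ at most $C'\eta n$ agents are exposed, where $C'$ does not depend on $\eta$.

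Round the rules actually chosen by the policy to the net. The actual process and the bot-free process with the rounded rules agree at each agent whose $r$-neighborhood contains no exposed agent and no bot. By (G2) and Cauchy--Schwarz, there are at most $n\sqrt{C_r(C'\eta+r\beta)}$ exceptions. Taking $\eta$ and $\beta$ small proves the first claim.

For an independent start and $t<t_0$, begin \eqref{eq:m} from $m_v(0)=\nu_{\sigma_v}$. The vectors $m_v(t)$ are then continuous functions of $\nu$, the rules and the types in the tree. Lemma~\ref{lem:ent}, applied to constant marks, shows that every limiting law of the types has $D=0$. As in Step 1, $\bar m(t+1)-\Phi_{p_t}(\bar m(t))\to0$, uniformly in $\nu$ and the rules by compactness. The concentration argument is unchanged once the initial opinions are included among the independent variables.
\end{proof}

\subsection{Persistence}

\begin{proof}[Proof of Theorem~\ref{thm:persist}(a)]
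Choose $j$ with $\Pol(B_j)\le\delta/3$. Unroll a composition of $T$ blind maps $\Phi_p$, applied to any profile $\mu$. Its value at $a$ is the output law of a tree whose types are generated from $a$, whose leaves draw opinions from $\mu$ according to their types, and whose internal nodes apply blind rules.

If all leaves have depth at least $j$, the output depends on $a$ only through the types at depth $j$. Now $\Pol$ is convex, is at most $2$, and cannot increase under a Markov kernel. For large $T$, every such composition therefore has polarization at most $2\delta/3$. Apply Theorem~\ref{thm:mf} at $T$ consecutive times with error $\delta/(6TK^T)$. The accumulated error changes $\Pol$ by at most $\delta/3$.
\end{proof}

For part (b), let $\alpha=0$. For profiles on arbitrary spaces, write $W\succeq W'$ if one Markov kernel takes $W_a$ to $W'_a$ for every $a$. The \emph{posterior law} of $W$ is the law of the posterior distribution of a uniform type $a$, given a sample from $W_a$. It has mean $\pi$. Blackwell's theorem \cite{Black} states that $W\succeq W'$ if and only if the posterior law of $W$ gives at least as large an integral to every continuous convex function. A profile has \emph{full rank} if its $q$ distributions are linearly independent.

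\begin{lemma}\label{lem:fix}
If $\lambda>\rec$, there are a finite set $A$, a blind rule $p$ with positive entries, and a positive full-rank profile $W$ with $\Phi_p(W)=W$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ such that reconstruction is solvable at $\theta\lambda$. At that parameter, the posterior of the root given depth $j$ converges almost surely, by reverse martingale convergence. Let $W^*_a$ be the law of the limit $\rho$ given root type $a$. The posterior law $\Lambda$ of $W^*$ is the law of $\rho$.

The root posterior is a continuous function of the posteriors of its children, computed one level lower. Passing to the limit gives
\begin{equation}\label{eq:BP}
(M_{\theta\lambda}W^*)^{\otimes K}\succeq W^*.
\end{equation}
The law $\Lambda$ is permutation invariant and is not a point mass. Hence the convex hull $\mathcal C$ of its support has full dimension in the simplex and contains $\pi$ in its interior. The posterior law $\Lambda_\theta$ of $M_\theta W^*$ is the law of $\pi+\theta(\rho-\pi)$. It is supported on the compact set $\mathcal C_\theta=\pi+\theta(\mathcal C-\pi)$, which lies in the interior of $\mathcal C$.

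We claim that every law $\Lambda'$ with mean $\pi$ that is close enough to $\Lambda$ dominates $\Lambda_\theta$ on convex functions. Let $\varphi$ be convex. After subtracting an affine function, assume $\varphi\ge0=\varphi(\pi)$. Let $\psi$ be the supremum of the supporting affine functions of $\varphi$ at points of $\mathcal C_\theta$. Then $0\le\psi\le\varphi$, and $\psi=\varphi$ on $\mathcal C_\theta$. If $g$ is the slope of such a function at $y$, taken parallel to the simplex, then
\[
\int\psi\,d\Lambda\ge\int\big(g\cdot(\rho-y)\big)^+\Lambda(d\rho)\ge|g|/L.
\]
By compactness, $L<\infty$ can be chosen to depend only on $\Lambda$ and $\theta$. Thus $\psi$ has Lipschitz constant at most $L\int\psi\,d\Lambda$. If the Wasserstein-$1$ distance from $\Lambda'$ to $\Lambda$ is at most $(1-\theta)/L$, then
\[
\int\varphi\,d\Lambda_\theta=\int\psi\,d\Lambda_\theta\le\theta\int\psi\,d\Lambda\le\int\psi\,d\Lambda'\le\int\varphi\,d\Lambda'.
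\]
This proves the claim.

Let $W'$ record the cell of $\rho$ in a fine finite partition, with null cells removed. Put $W_a=(1-\varepsilon_0)W'_a+\varepsilon_0\overline{W'}$ for small $\varepsilon_0>0$. The posterior law of $W$ is close to $\Lambda$, so $W$ has full rank and $W\succeq M_\theta W^*$. Since $M_\lambda M_\theta=M_{\theta\lambda}$, \eqref{eq:BP} gives $(M_\lambda W)^{\otimes K}\succeq W^*\succeq W'$. If $p'$ is a kernel realizing this relation, take $p=(1-\varepsilon_0)p'+\varepsilon_0\overline{W'}$.
\end{proof}

The fixed point $W$ may be unstable. The next lemma makes a neighborhood of it invariant by using a deep tree. For a kernel $\mathsf K$ from $A^{K^r}$ to $A$, define $\Psi_{\mathsf K}(\mu)_a$ as follows. Generate types to depth $r$ from the root type $a$, draw independent leaf opinions $Y_i\sim\mu_{\sigma_i}$, and take the law of the output of $\mathsf K(\cdot\mid Y)$.

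\begin{lemma}\label{lem:poll}
There are a closed ball $\mathcal B$ of full-rank profiles centered at $W$, a depth $r$ and a kernel $\mathsf K$ such that $\Psi_{\mathsf K}$ maps $\mathcal B$ into the concentric ball of half the radius.
\end{lemma}

\begin{proof}
\emph{A correction for known $\mu$.}
For $\mu$ near $W$, choose functions $\phi_b^\mu$ on $A$, smooth in $\mu$, with $(M\mu)_a(\phi_b^\mu)=1(a=b)$. Define
\[
p^\mu(z\mid y)=p(z\mid y)+\sum_b\phi_b^\mu(y_1)\big(W_b(z)-\Phi_p(\mu)_b(z)\big).
\]
On a small ball $\mathcal B$, this is a positive kernel, it is Lipschitz in $\mu$, and $\Phi_{p^\mu}(\mu)=W$.

\emph{Estimating $\mu$ from the leaves.}
For each node $i$ at depth $r-2$, record $(Y_{i11},Y_{i12},Y_{i21})$, the opinions of two siblings and a cousin. Let $\hat T$ be the empirical law of these triples, and let $f$ be the vector of type frequencies at depth $r-2$. Given the types at that depth, the triples are independent, and $\hat T$ has mean
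\[
\Theta(f,\mu)=\sum_bw_b\,\nu_b\otimes\nu_b\otimes\chi_b,
\]
where
\[
w=fM,\qquad \nu=M\mu,\qquad \chi_b=\frac1{w_b}\sum_cf_cM(c,b)(M\nu)_c.
\]
At $(f,\mu)=(\pi,W)$, both $\nu=MW$ and $\chi=M^3W$ have full rank.

The derivative of $\Theta$ at this point is injective. Indeed, suppose it vanishes in a direction whose variations we denote by dots. Integrate the second and third coordinates against the $b$th dual functions of $\nu$ and $\chi$. The result says that $\dot\nu_b$ is a multiple of $\nu_b$. Its total mass is zero, so $\dot\nu_b=0$. The first marginal then gives $\dot w=0$. As $M$ is invertible, $\dot\mu=0$ and $\dot f=0$.

After shrinking $\mathcal B$, the map $\Theta$ is therefore bi-Lipschitz on $\mathcal F\times\mathcal B$, for a compact neighborhood $\mathcal F$ of $\pi$. Choose a point of this set whose image is nearest to $\hat T$. Round its second component to a maximal $K^{-r/2}$-separated subset of $\mathcal B$, and call the result $\hat\mu$.

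The types of two independent uniform nodes at depth $r-2$ are asymptotically independent and uniform, so $f\to\pi$ in probability. Also $E\|\hat T-\Theta(f,\mu)\|\le CK^{-r/2}$. Consequently, uniformly in $\mu\in\mathcal B$ and the root type,
\begin{equation}\label{eq:est}
P\big(\|\hat\mu-\mu\|>LK^{-r/2}\big)\le C/L+o(1)\qquad\text{as }r\to\infty.
\end{equation}

\emph{Using the estimate.}
For $\mu'\in\mathcal B$, apply $p^{\mu'}$ at depth $r-1$, obtaining opinions $Z=(Z_i)$, and then apply $p$ at all the nodes above. Let $h(Z)$ be the law of the root opinion given $Z$, and let $h^{\mu'}(Y)$ be its law given $Y$. Define $\mathsf K(\cdot\mid Y)=h^{\hat\mu}(Y)$.

Condition on the types up to depth $r-1$. Let $\bar h$ be the mean of $h(Z)$ when the $Z_i$ are independent with laws $W_{\sigma_i}$. Because $\Phi_p(W)=W$, the average of $\bar h$ over the types is $W_a$. By Lemma~\ref{lem:smooth}, under this product law $E\|h(Z)-\bar h\|^2\to0$ uniformly in the types.

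Now fix $\mu'$ with $\|\mu'-\mu\|\le LK^{-r/2}$. The actual $Z_i$ are conditionally independent, with laws within $CLK^{-r/2}$ of $W_{\sigma_i}$. Since $W$ is positive, their joint density with respect to the preceding product law has second moment at most
\[
(1+CL^2K^{-r})^{K^{r-1}}\le e^{CL^2}.
\]
Cauchy--Schwarz and Jensen's inequality give $E\|h^{\mu'}(Y)-\bar h\|\to0$, uniformly in such $\mu,\mu'$.

The number of possible values of $\hat\mu$ within distance $LK^{-r/2}$ of $\mu$ is bounded independently of $r$. Summing over them and using \eqref{eq:est} yields
\[
\limsup_{r\to\infty}\ \sup_{\mu\in\mathcal B}\|\Psi_{\mathsf K}(\mu)-W\|\le C/L.
\]
Since $L$ is arbitrary, a large $r$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}(b)]
Use opinions $(y^0,\dots,y^{r-1})\in\prod_{k<r}A^{K^k}$. For $k<r-1$, an agent's new component $y^{k+1}$ is the concatenation of its neighbors' components $y^k$. Its new component $y^0$ is obtained by applying $\mathsf K$ to the concatenation of their components $y^{r-1}$. With probability $\varepsilon$, the agent adopts a fixed opinion instead. Start with independent components $y^0\sim W_{\sigma_v}$, and with all other components constant.

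When $\varepsilon=0$, $r$ iterations of $\Phi$ act on the profile of $y^0$ exactly as $\Psi_{\mathsf K}$. Choose $\varepsilon>0$ small, and then apply Theorem~\ref{thm:mf} with a small error. By Lemma~\ref{lem:poll}, w.o.p.\ the profile of $y^0$ lies in $\mathcal B$ at all multiples of $r$ up to time $e^{cn}$.

If that profile is $\mu$, then $k<r$ steps later the first entry of $y^k$ has profile $M^k\mu$, up to an error that can be made as small as we wish. Finally,
\[
\Pol(M^k\mu)=\lambda^k\Pol(\mu)\ge\lambda^r\min_{\mathcal B}\Pol>0.\qedhere
\]
\end{proof}

\subsection{Emergence}

\begin{proof}[Proof of Theorem~\ref{thm:emerge}(a)]
With the convention $0/0=0$, let
\[
J(\mu)=\frac1q\sum_{a,z}\frac{(\mu_a(z)-\bar\mu(z))^2}{\bar\mu(z)}.
\]
Since $\mu_a\le q\bar\mu$, the function $J$ is continuous and $\Pol^2\le J\le q\Pol$. It is convex, does not increase under a Markov kernel, and satisfies $J(M\mu)=\lambda^2J(\mu)$.

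Let $Y_1,\dots,Y_K$ be independent with law $\bar\mu$, and define
\[
L_a=\frac{(M\mu)_a}{\bar\mu}\in[1-\lambda,q],\qquad
\Pi_a=\prod_jL_a(Y_j),\qquad
\bar\Pi=\frac1q\sum_a\Pi_a,\qquad
e_j=\max_a|L_a(Y_j)-1|.
\]
Then $e_j\le q$ and $Ee_j^2\le qJ(\mu)$. The functions $L_a$ average to $1$, so $|\bar\Pi-1|\le C\sum_{i<j}e_ie_j$. Also $(\Pi_a-1)^2\le C\sum_ke_k^2$ and $1/\bar\Pi\le1+C|\bar\Pi-1|$. Hence
\begin{align*}
J\big((M\mu)^{\otimes K}\big)
&=\frac1q\sum_aE\frac{(\Pi_a-\bar\Pi)^2}{\bar\Pi}
\le\frac1q\sum_aE(\Pi_a-1)^2+C\sum_{i<j}\sum_kE[e_ie_je_k^2]\\
&\le K\lambda^2J(\mu)+CJ(\mu)^{3/2}.
\end{align*}
In the last step, one of $i,j$ differs from $k$, and we bound the other factor by $q$.

Since $K\lambda^2<1$, we can choose $0<\kappa'<\kappa\le\delta^2$ such that every blind $\Phi_p$ maps $\{J\le\kappa\}$ into $\{J\le\kappa'\}$. Take $\gamma=\kappa'/q$. W.o.p.\ the initial empirical profile lies in $\{J\le\kappa\}$. By uniform continuity of $J$ and Theorem~\ref{thm:mf}, w.o.p.\ it remains there until time $e^{cn}$.
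\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emerge}(b) and (c)]
For a profile on $A_R$, let $m$ and $s^2$ be the mean and variance of $\bar\mu$, and let $\Delta^2$ be the variance of the $q$ community means. Suppose $g\ge\max(s,1)$, and use primes for values after one application of $\Phi_{p^{m,g}}$.

Averaged over the communities, $ES^2=(s^2+(K-1)\lambda^2\Delta^2)/g^2\le K$. The community means of $S$ have standard deviation $\lambda\sqrt K\Delta/g$, and clipping changes each by at most $qK/R$. Therefore
\begin{equation}\label{eq:moments}
s'^2\le\frac{s^2+(K-1)\lambda^2\Delta^2}{g^2}+\frac1{R^2},\qquad
\Delta'\ge(1-\varepsilon)\frac{\lambda\sqrt K}{g}\Delta-\frac{qK}R.
\end{equation}

For small seeds we need a relative error. Along the deterministic orbit of a seed, $\mu_2$ is the reflection of $\mu_1$ and the other distributions are symmetric. Thus $m=0$, and $\Delta$ is a fixed multiple of the difference between the first two community means. Monotonicity of the rule keeps $\mu_1$ stochastically above $\mu_2$.

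Change the inputs from $(M\mu)_2$ to $(M\mu)_1$ one at a time, using a monotone coupling. The changed input contributes at most $R/\sqrt2<3R/4$ in absolute value to $S$. The sum of the other contributions has second moment at most $qK$, so its absolute value exceeds $R/4$ with probability at most $16qK/R^2$. Outside that event no clipping occurs, and on it the change in output is still nonnegative. Along this orbit, for large $R$, we obtain
\begin{equation}\label{eq:relative}
\Delta'\ge(1-\varepsilon)\Big(1-\frac{16qK}{R^2}\Big)\frac{\lambda\sqrt K}{g}\Delta.
\end{equation}

For (b), fix $1<g<\lambda\sqrt K$, and take $R$ large and $\varepsilon$ small. As long as $(K-1)\Delta^2\le(g^2-1)/2$, \eqref{eq:moments} preserves $s\le1$, and \eqref{eq:relative} multiplies $\Delta$ by a constant greater than one. Initially $\Delta=\gamma\sqrt{2/q}$, so it reaches a level independent of $\gamma$ in $O(\log(1/\gamma))$ steps. By Theorem~\ref{thm:mf}, the actual process follows this finite orbit arbitrarily closely w.o.p. Since $\Delta\le qR\Pol$, part (b) follows.

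For (c), put $g=\max(s,1)$ and $z=\Delta/g$, and define
\[
\psi(z)=\frac{\lambda\sqrt K\,z}{\sqrt{1+(K-1)\lambda^2z^2}},\qquad
\kappa=\frac{(1-\varepsilon)(1-16qK/R^2)}{\sqrt{1+R^{-2}}}.
\]
By \eqref{eq:moments}, every profile satisfies $z'\ge\kappa\psi(z)-qK/R$. By \eqref{eq:relative}, the orbit of a seed satisfies $z'\ge\kappa\psi(z)$.

The function $\psi$ increases, $\psi(z)/z$ decreases, and the assumption on $\tau$ says that $\psi(\sqrt\tau)>\sqrt\tau$. Choose $R$ and $\varepsilon$ so that $\kappa\psi(\sqrt\tau)-qK/R>\sqrt\tau$. The orbit then reaches $\{z>\sqrt\tau\}$ in $O(\log(1/\gamma))$ steps, and $\{z\ge\sqrt\tau\}$ is mapped into itself with a positive margin. Both $z$ and the chosen rule are continuous in the profile. Theorem~\ref{thm:mf} therefore shows that, w.o.p., the process enters this set and remains there until time $e^{cn}$. On this set $\Delta^2/s^2\ge z^2\ge\tau$.
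\end{proof}

\end{document}
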